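# Majority decisions by exchanging two candidates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah determined which pairwise majority outcomes can occur when the voters come from a family of tournaments closed under relabelling. We give a short, self-contained proof. Subtract from a tournament its copy with two candidates exchanged, and average over the remaining candidates. The result is a combination of just two fixed vectors, and a parity argument on a triangle shows when one of them can be eliminated. The same formula gives the extension by Larson, Matteo and Shelah to voters who may abstain.

## Annotated Content

§0 Introduction

§1 Definitions and a basic fact

> [The majority outcomes are the sign patterns in the linear span of the family.]

§2 When all outcomes occur

> [One exchange formula proves the main theorem.]

§3 Balanced families

> [Summing the formula along a cycle settles the remaining families of tournaments.]

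§4 Voters who abstain

> [The formula also classifies families of partial choice functions.]

## §0 Introduction

Voters who each rank the candidates linearly can produce a cyclic majority, as Condorcet observed. McGarvey [McG] showed that they can produce any asymmetric relation. For $n$ candidates, the number of voters needed in the worst case has order $n/\log n$, by Stearns [St] and Erdős and Moser [EM]. The relative margin that can always be achieved has order $1/\sqrt n$, by Alon [Al].

Kalai asked which other symmetric families of individual preferences share this property of linear orders. Shelah [Sh] found the answer.

**0.1 Theorem** (Shelah). *Let $X$ be a finite set with $n\ge 3$ elements. Let $\mathfrak D$ be a non-empty set of full choice functions on the pairs from $X$, invariant under permutations of $X$. The following are equivalent.*

*(A) Every full choice function $c$ is a strict majority: there are $d_1,\dots,d_m\in\mathfrak D$, repetitions allowed, such that for all $x\neq y$,*
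$$c\{x,y\}=y\iff |\{j: d_j\{x,y\}=y\}|>m/2 .$$

*(B) There are $d\in\mathfrak D$ and $x\in X$ with $|\{y\ne x: d\{x,y\}=y\}|\ne (n-1)/2$.*

The bound $n\ge3$ is the standing hypothesis of [Sh]; for $n=2$ both conditions hold trivially. Shelah also showed that under (B) any pattern of ties can be prescribed, and he described all outcomes when (B) fails. We prove these statements too, in 2.1 and 3.4.

The difficult implication is (B) ⇒ (A). In [Sh] it becomes a question about two convex polygons formed from pairs of valencies. That question is settled by three claims, which together have eleven cases. Larson, Matteo and Shelah [LMS] extended the classification to voters who may abstain. They too work with convex hulls, and they give separate constructions for the different kinds of family.

Here the implication follows from one identity (Claim 2.2) and the fact that $\pm1\pm1\pm1\neq0$. The gain comes from subtracting two voters *before* averaging. After that subtraction only the difference of two valencies matters, so the plane geometry and its cases disappear. No outside result is used.

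Several ingredients are borrowed.

- Building an outcome one edge at a time is McGarvey's idea. For linear orders, one known version starts from the electorate of all orders and exchanges two adjacent candidates on some ballots; see [HNPZ, §4].
- Averaging with two candidates held fixed comes from [Sh], as do the cut argument in 3.2 and the sum over all cycles in 3.3. Antisymmetric matrices are used in [LMS].
- Nehring and Pivato [NP] study McGarvey's problem for general subsets of the Hamming cube. As I recall it, their paper discusses Shelah's theorem and shows that a spanning set with enough symmetry yields every outcome; I have not been able to consult its full text. Claim 1.4 is a form of this principle, and I claim no novelty for it.

What is offered as new is the exchange formula for an arbitrary tournament, and the derivation of the whole classification from it.

**0.2 Definition.** A *choice function* $c$ selects an element $c\{x,y\}\in\{x,y\}$ from some of the two-element subsets of $X$. It is *full* if it selects from all of them. As in [Sh], we call $(x,y)$ an *edge* of $c$ when $c\{x,y\}=y$. Thus choice functions are oriented graphs on $X$, and the full ones are tournaments.

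## §1 Definitions and a basic fact

**1.1 Hypothesis.** The set $X$ is finite, with $n\ge3$ elements. The set $\mathfrak D$ of choice functions is non-empty and invariant under permutations of $X$. Its members are assumed full only where we say so.

**1.2 Definition.**

1) $M$ is the $\mathbb Q$-vector space of antisymmetric matrices $t:X\times X\to\mathbb Q$. Permutations of $X$ act on $M$ by relabelling.

2) For $x\ne y$, the matrix $e_{xy}$ has entry $1$ at $(x,y)$, entry $-1$ at $(y,x)$, and $0$ elsewhere. We identify a choice function with the sum of $e_{xy}$ over its edges $(x,y)$. In particular, the entrywise sign $\operatorname{sgn}t$ of any $t\in M$ is a choice function.

3) The *score* of $x$ in $t$ is $s_t(x)=\sum_y t(x,y)$. We call $t$ *balanced* if all its scores are $0$.

4) $V\subseteq M$ is the linear span of $\mathfrak D$. It is invariant under permutations of $X$.

5) The *majority closure* of $\mathfrak D$ is
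$$\operatorname{maj-cl}(\mathfrak D)=\{\operatorname{sgn}(d_1+\dots+d_m): m\ge1,\ d_1,\dots,d_m\in\mathfrak D\}.$$

**1.3 Observation.**

1) The $(x,y)$ entry of $d_1+\dots+d_m$ is the number of votes for $y$ minus the number for $x$ in the pair $\{x,y\}$. So condition (A) says that $\operatorname{maj-cl}(\mathfrak D)$ contains every full choice function.

2) For full $d$ we have $s_d(x)=2|\{y\neq x:d\{x,y\}=y\}|-(n-1)$. So condition (B) says that some member of $\mathfrak D$ is not balanced.

3) By antisymmetry the scores of $t$ add up to $0$. Hence $t$ is balanced as soon as its scores are all equal.

**1.4 Claim.** $\operatorname{maj-cl}(\mathfrak D)=\{\operatorname{sgn}t: t\in V\}$.

*Proof.* The inclusion $\subseteq$ is clear. For the other, note that $\sum_{d\in\mathfrak D}d=0$, because exchanging $x$ and $y$ permutes $\mathfrak D$ and negates the $(x,y)$ entry of each member.

Let $t=\sum_{d\in\mathfrak D}r_d\,d$. Multiplying $t$ by a positive integer, we may assume that the $r_d$ are integers. Adding one large integer to all of them leaves $t$ unchanged and makes them positive. Now take $r_d$ voters of each type $d$. $\square$

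## §2 When all outcomes occur

By 1.3, the equivalence (a) ⇔ (d) below is Theorem 0.1.

**2.1 Main Claim.** *If every member of $\mathfrak D$ is full, the following are equivalent:*

*(a) $\operatorname{maj-cl}(\mathfrak D)$ contains every full choice function;*

*(b) $\operatorname{maj-cl}(\mathfrak D)$ contains every choice function;*

*(c) $V=M$;*

*(d) some member of $\mathfrak D$ is not balanced.*

*Proof.* Claim 1.4 gives (c) ⇒ (b), and (b) ⇒ (a) is trivial. For (a) ⇒ (d), choose voters whose majority has all the edges $(x,y)$, $y\ne x$, for one fixed $x$. Their sum has positive score at $x$, so one of them does.

For (d) ⇒ (c) we need one computation.

**2.2 Claim** (exchange formula). *Fix $x\ne y$, put $Z=X\setminus\{x,y\}$, and let*
$$p_{xy}=\frac1{n-2}\sum_{z\in Z}(e_{xz}+e_{zy})$$
*be the average of the two-step paths from $x$ to $y$. Then for every $d\in\mathfrak D$ and all $a\neq b$ in $X$,*
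$$2d(a,b)\,e_{xy}+\bigl(s_d(a)-s_d(b)-2d(a,b)\bigr)\,p_{xy}\in V .$$

*Proof.* Replacing $d$ by a relabelled copy, we may assume $(a,b)=(x,y)$. Let $d'\in\mathfrak D$ be $d$ with $x$ and $y$ exchanged. Comparing entries gives
$$d-d'=2d(x,y)\,e_{xy}+\sum_{z\in Z}\bigl(d(x,z)-d(y,z)\bigr)(e_{xz}+e_{zy}).$$
Arrange $Z$ in a circle, and average this element of $V$ over the $n-2$ rotations of $Z$. The first term is unchanged, and each path $e_{xz}+e_{zy}$ becomes $p_{xy}$. The coefficients of the paths add up to $s_d(x)-s_d(y)-2d(x,y)$. $\square$

*End of the proof of 2.1:* (d) ⇒ (c). Take $d\in\mathfrak D$ which is not balanced. Call $s_d(a)-s_d(b)$ the *drop* of the edge $(a,b)$ of $d$. Then

$(*)$ two edges of $d$ have different drops, say $\delta<\delta'$.

[Why? Suppose that every drop equals $\lambda$. Since $d$ is full, $s_d(a)-s_d(b)=\pm\lambda$ for all $a\ne b$. Adding around any triangle gives $0=\pm\lambda\pm\lambda\pm\lambda$, so $\lambda=0$. Then all scores are equal, so $d$ is balanced.]

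For any $x\ne y$, Claim 2.2 puts both
$$2e_{xy}+(\delta-2)p_{xy}\qquad\text{and}\qquad 2e_{xy}+(\delta'-2)p_{xy}$$
in $V$. Hence $p_{xy}\in V$, and therefore $e_{xy}\in V$. The matrices $e_{xy}$ span $M$, so $V=M$. $\square$

This completes the proof of Theorem 0.1.

**2.3 Remark.** Kalai also asked for a bound on the number of voters (see [Sh, §0] and [LMS]). The proof shows that under (B) fewer than $4n^5$ voters suffice.

For a drop $\delta$, the matrix $w_\delta=(n-2)\bigl(2e_{xy}+(\delta-2)p_{xy}\bigr)$ is a sum of $n-2$ differences of two members of $\mathfrak D$, and $|\delta-2|\le2(n-2)$. So
$$(\delta'-2)w_\delta-(\delta-2)w_{\delta'}=2(n-2)(\delta'-\delta)\,e_{xy}$$
is a sum of at most $4(n-2)^2$ such differences.

Each difference is a sum of $2n$ members of $\mathfrak D$. To see this, identify $X$ with $\mathbb Z/n$. The $2n$ maps $u\mapsto i\pm u$ form a group, and any two points are exchanged by one of them. As in 1.4, the $2n$ images of any $d'\in\mathfrak D$ add up to $0$, so $-d'$ is the sum of the other $2n-1$ images.

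Adding over the edges of the desired outcome uses at most $\binom n2\cdot4(n-2)^2\cdot2n<4n^5$ voters. The outcome with no edges needs at most $2n$.

## §3 Balanced families

**3.1 Definition** ([Sh]). A choice function is *pseudo-balanced* if each of its edges lies on a directed cycle.

**3.2 Fact.** *If $t$ is balanced, then $\operatorname{sgn}t$ is pseudo-balanced. This holds for real antisymmetric matrices as well.*

*Proof.* Let $t(x,y)>0$. Let $Y$ be the set of vertices reachable from $y$ along edges of $\operatorname{sgn}t$, including $y$ itself. By antisymmetry,
$$0=\sum_{u\in Y}s_t(u)=\sum_{u\in Y,\ v\notin Y}t(u,v).$$
No edge leaves $Y$, so no term on the right is positive, and hence all of them vanish. As $t(y,x)<0$, it follows that $x\in Y$. A shortest directed path from $y$ to $x$ closes the required cycle. $\square$

**3.3 Claim.** *If $\mathfrak D$ has a balanced member with at least one edge, then every pseudo-balanced $c$ belongs to $\operatorname{maj-cl}(\mathfrak D)$.*

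*Proof.* Claim 2.2, applied to that edge, gives $e_{xy}-p_{xy}\in V$ for all $x\ne y$. Put $q_x=\sum_{z\ne x}e_{xz}$. Then $(n-2)p_{xy}=q_x-q_y-2e_{xy}$, and so
$$n\,e_{xy}-(q_x-q_y)=(n-2)(e_{xy}-p_{xy})\in V .$$
When we sum this over the edges $(x,y)$ of a directed cycle, the $q$'s cancel. Thus every directed cycle belongs to $V$.

Let $t\in V$ be the sum of all directed cycles of $c$. These use only edges of $c$, and together they use every one. So $\operatorname{sgn}t=c$, and 1.4 applies. $\square$

The matrices $q_x$ are the basic cocycles of the standard cycle–cocycle decomposition; see [Zw, §3] for its history in voting theory.

**3.4 Conclusion** (Shelah). *Suppose that every member of $\mathfrak D$ is full. A choice function $c$ lies in $\operatorname{maj-cl}(\mathfrak D)$ if and only if some member of $\mathfrak D$ is not balanced or $c$ is pseudo-balanced.*

*Proof.* If some member is not balanced, use 2.1. Otherwise every sum of members is balanced, and 3.2 and 3.3 give the two directions. $\square$

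**3.5 Remark.** In [Sh] the majority closure is defined with non-negative real weights on the voters. Conclusion 3.4 holds for that definition too, since our constructions give integer weights and Fact 3.2 covers real ones.

## §4 Voters who abstain

This section is not needed for Shelah's theorem. It recovers the classification of [LMS] from the same formula.

**4.1 Definition.** For $h:X\to\mathbb Q$, define $\partial h\in M$ by $\partial h(u,v)=h(u)-h(v)$. A choice function is *tiered* if it equals $\operatorname{sgn}\partial h$ for some $h$. It is *partisan* if it equals $\partial1_W$ for some $W\subseteq X$, where $1_W$ is the indicator function of $W$. These terms are from [LMS], except that we also count the function with no edges as partisan.

If no member of $\mathfrak D$ has an edge, every vote is a tie. The other cases are as follows.

**4.2 Theorem** (Larson, Matteo and Shelah). *Suppose that some member of $\mathfrak D$ has an edge. Then $\operatorname{maj-cl}(\mathfrak D)$ consists of*

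1. *the pseudo-balanced functions, if every member of $\mathfrak D$ is balanced;*
2. *the tiered functions, if every member of $\mathfrak D$ is partisan;*
3. *all choice functions, otherwise.*

*Proof.* 1) This follows from 3.2 and 3.3.

2) Every element of $V$ has the form $\partial h$. Conversely, given $x\neq y$, symmetry provides $\partial1_W\in\mathfrak D$ with $x\in W$ and $y\notin W$. Subtracting its copy with $x$ and $y$ exchanged gives $\partial(1_{\{x\}}-1_{\{y\}})\in V$. The functions $1_{\{x\}}-1_{\{y\}}$ and the constants span $\mathbb Q^X$, and $\partial$ vanishes on constants. So $V=\{\partial h:h\in\mathbb Q^X\}$, and 1.4 applies.

3) Consider the vectors $\bigl(d(a,b),\,s_d(a)-s_d(b)\bigr)\in\mathbb Q^2$, for $d\in\mathfrak D$ and $a\ne b$. If two of them are linearly independent, then 2.2 gives $e_{xy}-p_{xy}\in V$ and $p_{xy}\in V$ for all $x\ne y$. Hence $V=M$, and 1.4 applies.

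Suppose instead that no two are independent. One of the vectors has first coordinate $1$, so there is a single $\lambda$ with
$$s_d(a)-s_d(b)=\lambda\,d(a,b)\qquad\text{for all } d\in\mathfrak D\text{ and } a\ne b.$$
If $\lambda=0$, every $d\in\mathfrak D$ is balanced. If $\lambda\ne0$, then $d=\partial(s_d/\lambda)$. Any two distinct values of $s_d/\lambda$ then differ by exactly $1$, so there are at most two values, and every $d\in\mathfrak D$ is partisan. Both possibilities are excluded in case 3. $\square$
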